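\documentclass{amsart}

\title{Entire curves tangent to Pfaffian systems of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\begin{abstract}
We disprove Demailly's generalized Green--Griffiths--Lang conjecture for directed manifolds, in every dimension $n$ and every rank $r$ with $1<r<n$.
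\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We work over the complex numbers. Varieties are connected, and maps and bundles are holomorphic. Demailly conjectured that the entire curves tangent to a plane field with big canonical bundle all lie in one proper subvariety. We will build several families of counterexamples. Here is the smallest.

\begin{theorem}\label{theorem:threefold}
Suppose that $C$ is a smooth projective curve of genus $4$. Then there is a $\PP^1$-bundle $X \to C \times C$ and a bracket generating rank $2$ subbundle $V \subset TX$ so that $\det V^*$ is ample and every fiber of $X \to C \times C$ is tangent to $V$.
\end{theorem}

\section{The main theorem}
\subsection{Definitions needed for the statement}

\subsubsection{Definition of directed manifolds}

\begin{definition}[Demailly \cite{Demailly:2011,Demailly:2015}]
A \emph{projective directed manifold} $(X,V)$ is a smooth projective variety $X$ with a saturated coherent subsheaf $V \subset TX$. We call $V$ \emph{nonsingular} if it is a vector subbundle.

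In general $V$ is a subbundle over a Zariski open set. A vector is \emph{tangent to $V$} if it lies in the closure of that subbundle in $TX$. An \emph{entire curve} is a nonconstant map $\C \to X$. It is \emph{tangent to $V$} if its velocity is.
\end{definition}

\subsubsection{Definition of general type}

\begin{definition}[Demailly \cite{Demailly:2015}, section 1]\label{definition:general.type}
Suppose that $V$ has rank $r$. The image of the restriction map $\Omega^r_X \to \det V^*$ has the form $\det V^* \otimes \mathcal{J}$ for an ideal sheaf $\mathcal{J}$. The \emph{canonical sheaf} is $K_V=\det V^* \otimes \overline{\mathcal{J}}$, where the bar denotes integral closure.

Take a smooth modification $\nu : X' \to X$ which makes $\mathcal{J}$ invertible. The image of $\nu^*\Omega^r_X \to \nu^* \det V^*$ is then a line bundle $\KK$ on $X'$. We say that $K_V$ is \emph{big} if $\KK$ is big. If this holds on $X$, or on some modification of $X$, then $(X,V)$ is \emph{of general type}.
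\end{definition}

\begin{remark}
If $V$ is nonsingular, then $K_V$ is just the line bundle $\det V^*$.
\end{remark}

\subsubsection{The generalized Green--Griffiths--Lang conjecture}

\begin{conjecture}[Demailly \cite{Demailly:2011}, (0.2)]\label{conjecture:GGL}
If $(X,V)$ is a projective directed manifold with $K_V$ big, then some proper algebraic subvariety of $X$ contains every entire curve tangent to $V$.
\end{conjecture}

The problem is posed again in \cite{Demailly:2015,Demailly:2020,Demailly:2021}, with $V$ allowed to be nonintegrable. Its \emph{weak form} asks only that no single entire curve tangent to $V$ be Zariski dense.

\subsection{The main theorem}

\begin{theorem}\label{theorem:main}
Suppose that $1<r<n$.
\begin{enumerate}
\item\label{item:nonsingular}
There is a smooth projective variety $X$ of dimension $n$ and a subbundle $V \subset TX$ of rank $r$ so that $K_V$ is ample and every point of $X$ lies on a smooth rational curve tangent to $V$.
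\item\label{item:dense}
Every abelian variety of dimension $n$ has a smooth projective modification $X$ with a saturated subsheaf $V \subset TX$ of rank $r$ so that $K_V$ is big and some entire curve tangent to $V$ is dense in $X$, in the analytic topology.
\end{enumerate}
So conjecture~\ref{conjecture:GGL} fails for nonsingular $V$, and its weak form fails for singular $V$.
\end{theorem}

\begin{remark}
The conjecture holds for $r=1$, by the Ahlfors--Schwarz lemma \cite{Demailly:2021}. So theorem~\ref{theorem:main} decides it for every pair $(n,r)$ with $r<n$. The case $r=n$ is the classical Green--Griffiths--Lang conjecture, about which we prove nothing. Nor do we address the version for foliations of Gasbarri, Pacienza and Rousseau \cite{GPR:2013}.
\end{remark}

\begin{remark}
When $K_V$ is big, Demailly \cite{Demailly:2011} proved that the tangent entire curves satisfy algebraic differential equations. He proved the conjecture for pairs which are \emph{strongly of general type} \cite{Demailly:2015}. Diverio and Rousseau \cite{Diverio/Rousseau:2015} showed, using locally symmetric varieties, that jet differentials can fail to cut out any proper subvariety. Their examples concern the method of proof and do not contradict the conjecture.

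Demailly noticed that a pencil of plane cubics would be a counterexample if $K_V$ were replaced by $\det V^*$; definition~\ref{definition:general.type} was designed to exclude it. He later remarked that the directed conjecture might be too optimistic \cite{Demailly:2021}. We know of no earlier counterexample with his definition of $K_V$.
\end{remark}

\begin{remark}
In \cite{Demailly:2015} the difficulty is traced to a failure of stability. We will see in theorem~\ref{theorem:flags} that slope semistability does not repair the conjecture. It fails for a locally homogeneous subbundle $V$ which is Hermitian--Einstein for the K\"ahler metric given by the curvature of $K_V$.
\end{remark}

\section{Semicanonical Pfaffian systems}

Our method comes from McKay \cite{McKay:2012}. He weighs the determinant of a Pfaffian system against the canonical bundle, and follows the system along the rational curves over which a geometry is lifted. When the two line bundles are proportional, he obtains rigidity. We make the same comparison, and look for systems whose determinant is far more negative on those curves.

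\begin{definition}
Write $\kappa_X$ for the canonical bundle of $X$. The \emph{Pfaffian system} of a subbundle $V \subset TX$ is its annihilator $\II=V^{\perp} \subset T^*X$, so that
\begin{equation}\label{equation:adjunction}
K_V = \kappa_X \otimes \left(\det \II\right)^{-1}.
\end{equation}
We call $V$ \emph{Frobenius} if it is closed under bracket. We call $\II$ \emph{strictly semicanonical} if $\left(\det \II\right)^{\otimes b} \cong \kappa_X^{\otimes a}$ for some integers $0<a<b$.
\end{definition}

\begin{example}[McKay \cite{McKay:2012}]
Contact structures are strictly semicanonical. So are nondegenerate $2$-plane fields on $5$-folds, and quaternionic contact structures on $7$-folds.
\end{example}

\begin{theorem}[Demailly \cite{Demailly:2002}]\label{theorem:Demailly}
On a compact K\"ahler manifold, a subbundle $V$ for which $\det V^{\perp}$ is pseudoeffective is Frobenius.
\end{theorem}

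\begin{proposition}\label{proposition:semicanonical}
Suppose that $X$ is a smooth projective variety and that $V \subset TX$ is a subbundle which is not Frobenius. If $V^{\perp}$ is strictly semicanonical, then $K_V$ is not pseudoeffective.
\end{proposition}
\begin{proof}
Equation~\eqref{equation:adjunction} gives $K_V^{\otimes a} \cong \left(\det \II\right)^{\otimes (b-a)}$. Apply theorem~\ref{theorem:Demailly}.
\end{proof}

\begin{example}\label{example:defect}
Suppose that $X$ is a $3$-fold and that $V$ has rank $2$ and is not Frobenius. Let $N=TX/V$, and let $\vartheta : TX \to N$ be the projection. Then $\vartheta \wedge d\vartheta$ is a nonzero section of $\kappa_X \otimes N^{\otimes 2}$. If $R$ is its divisor, then
\[
K_V^{\otimes 2} \cong \kappa_X \otimes \OO(R).
\]
If $R=0$, proposition~\ref{proposition:semicanonical} shows that $K_V$ is not big. To make $K_V$ big on a uniruled $3$-fold, we must make the bracket vanish along a large divisor.
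\end{example}

\section{Rational curves and dropping}

A covering family of rational curves cannot give a Frobenius counterexample.

\begin{lemma}\label{lemma:Frobenius}
Suppose that $X$ is a smooth projective variety, that $V \subset TX$ is a Frobenius subbundle, and that rational curves tangent to $V$ cover $X$. Then $K_V$ is not big.
\end{lemma}
\begin{proof}
Take a nonconstant map $f : \PP^1 \to X$, tangent to $V$, through a very general point. It is free (\cite{Kollar:1996}, II.3.11), so $\deg f^*\kappa_X \le -2$. The Bott connection along the leaves pulls back to a connection on $f^*\II$, so $\deg f^*\II=0$. By equation~\eqref{equation:adjunction}, $\deg f^*K_V \le -2$. But a big line bundle has positive degree on every curve through a very general point.
\end{proof}

\begin{definition}
Suppose that $\pi : X \to M$ is a $\PP^1$-bundle and that $S \subset \pi^*TM$ is a subbundle. The \emph{lift} of $S$ is the subbundle $V=(d\pi)^{-1}S \subset TX$. Its \emph{degree} $e$ is the degree of $\det S^*$ on a fiber. We say that $V$ \emph{drops} if $S$ is the pullback of a subbundle of $TM$.
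\end{definition}

\begin{lemma}\label{lemma:lift}
Every fiber of $\pi$ is tangent to the lift $V$, and
\[
K_V = \kappa_{X/M} \otimes \det S^*.
\]
So $K_V$ has degree $e-2$ on the fibers. Moreover $e \ge 0$, with equality just when $V$ drops.
\end{lemma}
\begin{proof}
The first claims follow from the exact sequence
\[
0 \to T_{X/M} \to V \to S \to 0.
\]
The subbundle $S$ maps the fiber over $m \in M$ to a Grassmannian of $T_mM$, and $e$ is the Pl\"ucker degree of this map. It vanishes just when the map is constant.
\end{proof}

\begin{example}
The contact structure on the bundle of tangent lines of a surface is a lift of degree $1$. The bundle of null lines of a conformal $3$-fold carries a lift of degree $2$. This is the plane field of a third order ordinary differential equation \cite{McKay:2012}, and is the Lorentzian tube of Presas and Sol\'a Conde \cite{Presas/SolaConde:2014}. We need degree at least $3$.
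\end{example}

\section{Example: cubing a pair of line fields}

\begin{proposition}\label{proposition:cubing}
Suppose that
\begin{enumerate}
\item $M_1$ and $M_2$ are smooth projective varieties,
\item $F_i \subset TM_i$ is a rank $1$ subbundle, for $i=1,2$, and
\item $F_i^* \cong L_i^{\otimes 3}$ for an ample line bundle $L_i$ on $M_i$.
\end{enumerate}
Then there is a $\PP^1$-bundle $X \to M_1 \times M_2$ and a rank $2$ subbundle $V \subset TX$, tangent to the fibers, for which $K_V$ is ample.
\end{proposition}
\begin{proof}
Let $M=M_1 \times M_2$. We use the same names for bundles and their pullbacks. Let $\pi : X \to M$ be the bundle of lines in $L_1^{-1} \oplus L_2^{-1}$, with tautological line bundle $\OO(-1)$. The inclusion of $\OO(-1)$ has components $u_i : \OO(-1) \to L_i^{-1}$, which have no common zero. So
\[
\left(u_1^3,u_2^3\right) : \OO(-3) \to F_1 \oplus F_2 \subset \pi^*TM
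\]
vanishes nowhere. Its image is a subbundle $S \cong \OO(-3)$. Let $V$ be the lift of $S$.

The Euler sequence gives $\kappa_{X/M}=\OO(-2) \otimes L_1 \otimes L_2$. By lemma~\ref{lemma:lift},
\[
K_V = \OO(1) \otimes L_1 \otimes L_2.
\]
This is the hyperplane bundle on the bundle of rank $1$ quotients of
\[
\left(L_1^{\otimes 2} \otimes L_2\right) \oplus \left(L_1 \otimes L_2^{\otimes 2}\right).
\]
Both summands are ample on $M$, so $K_V$ is ample on $X$.
\end{proof}

We can now prove theorem~\ref{theorem:threefold}.

\begin{proof}
The canonical bundle of $C$ has degree $6$, and the Jacobian of $C$ is a divisible group. So $\kappa_C \cong L^{\otimes 3}$ with $L$ of degree $2$. Apply proposition~\ref{proposition:cubing} with $M_i=C$ and $F_i=TC$.

Take local coordinates $x$ and $y$ on the two factors, and local sections of $L_1^{-1}$ and $L_2^{-1}$ whose cubes are $\partial_x$ and $\partial_y$. In the fiber coordinate $p=u_2/u_1$, the subbundle $V$ is spanned by
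\[
\partial_p \quad \text{and} \quad \partial_x+p^3 \partial_y.
\]
Bracketing the second field three times with the first gives $6\,\partial_y$. The same calculation applies near $u_1=0$, with the factors exchanged. So $V$ is bracket generating.
\end{proof}

\begin{remark}
This $3$-fold is a triple cover of the bundle of tangent lines of $C \times C$, and $V$ is the pullback of the contact structure. Locally $V$ is defined by $dy-p^3 \, dx=0$. The divisor $R$ of example~\ref{example:defect} is twice the divisor $u_1u_2=0$.
\end{remark}

\section{Towers of curves}

To raise the corank, we need line fields with ample canonical bundle in every dimension. We get them by iterating the branched cover construction of Kodaira \cite{Kodaira:1967}, as in Morita \cite{Morita:1987}.

\begin{definition}
A point is a \emph{tower} of dimension $0$. A \emph{tower} of positive dimension is a smooth projective variety $Y$ with a submersion $Y \to B$ onto a tower, whose fibers are connected curves of genus at least $2$.
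\end{definition}

\begin{remark}
A connected finite unramified cover $Y'$ of a tower $Y \to B$ is a tower. Indeed, in the Stein factorization $Y' \to B' \to B$ the second map is unramified, and we can use induction. The bundle $\kappa_{Y'/B'}$ is the pullback of $\kappa_{Y/B}$.
\end{remark}

\begin{theorem}[Serre \cite{Serre:1997}, I.2.6; Morita \cite{Morita:1987}]\label{theorem:good}
Suppose that $Y$ is an iterated fiber bundle of closed oriented real surfaces of genus at least $2$, and that $d \ge 1$. Then each class in $H^2(Y,\Z/d)$ vanishes on some connected finite unramified cover of $Y$.
\end{theorem}

\begin{remark}
Such a manifold is aspherical, and its fundamental group is an iterated extension of surface groups, hence good in the sense of Serre. By the Kummer sequence, the theorem implies that any line bundle on a tower acquires a $d$-th root on some connected finite unramified cover.
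\end{remark}

\begin{lemma}\label{lemma:tower}
In each positive dimension there is a tower $Y \to B$ for which $\kappa_{Y/B}$ is the cube of an ample line bundle.
\end{lemma}
\begin{proof}
By theorem~\ref{theorem:good}, it is enough to make $\kappa_{Y/B}$ ample. In dimension $1$, take any curve of genus at least $2$. Suppose that $\omega=\kappa_{Y/B}$ is ample. We will build such a tower of the next dimension, writing line bundles additively.

Let $Z=Y \times_B Y$, with projections $p_1, p_2$ and diagonal $\Delta$. Then $p_1 : Z \to Y$ is a tower, with relative canonical bundle $\omega_2=p_2^*\omega$. Choose a connected finite unramified cover $Z' \to Z$ on which $\OO(\Delta)$ has a square root. Let $Z' \to B' \to Y$ be the Stein factorization. The preimage $\Delta'$ of $\Delta$ is a smooth divisor, and is an unramified cover of $B'$.

Let $Y' \to Z'$ be the double cover branched along $\Delta'$. Since $\Delta'$ meets every fiber of $Z' \to B'$, transversally, $Y' \to B'$ is a tower. By the Hurwitz formula, $2\kappa_{Y'/B'}$ is the pullback of $2\omega_2+\Delta$ under the finite map $Y' \to Z$. It remains to see that $2\omega_2+\Delta$ is ample.

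The class $\omega_2$ is nef. Let $\psi=\omega_2+\Delta$. The normal bundle of $\Delta$ is $-\omega$, so $\psi$ is trivial on $\Delta$. It has nonnegative degree on any curve not inside $\Delta$. Therefore $\psi$ is nef. For an irreducible subvariety $W \subset Z$ of dimension $k \ge 1$,
\[
\left(2\omega_2+\Delta\right)^k \cdot W
=
\left(\omega_2+\psi\right)^k \cdot W
\ge
\omega_2^k \cdot W + \omega_2^{k-1} \cdot \psi \cdot W,
\]
and both terms on the right are nonnegative.

If $p_2$ is generically finite on $W$, the first term is positive. Otherwise $W=p_2^{-1}W_0$ with $\dim W_0=k-1$. Since $\psi$ has degree $1$ on the fibers of $p_2$, the second term is then $\omega^{k-1} \cdot W_0>0$. The Nakai--Moishezon criterion finishes the proof.
\end{proof}

\section{Example: subbundles of any rank}

We now prove part~(\ref{item:nonsingular}) of theorem~\ref{theorem:main}.

\begin{proof}
Let $C$ be a curve of genus $4$. Let $Y \to B$ be a tower of dimension $n-r$ as in lemma~\ref{lemma:tower}. Apply proposition~\ref{proposition:cubing} to the line fields $TC$ on $C$ and $T_{Y/B}$ on $Y$. We obtain a variety $X_0$ of dimension $n-r+2$, and a rank $2$ subbundle $V_0 \subset TX_0$ with $K_{V_0}$ ample, tangent to the fibers of a $\PP^1$-bundle. Let
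\[
X=X_0 \times C^{r-2}, \qquad V=V_0 \oplus T\left(C^{r-2}\right).
\]
Then $X$ has dimension $n$, the subbundle $V$ has rank $r$, and $K_V$ is ample. The fibers of the $\PP^1$-bundle $X \to C \times Y \times C^{r-2}$ are tangent to $V$.
\end{proof}

\section{Example: locally homogeneous Pfaffian systems}

One might blame the previous examples on the degeneration of the bracket along a divisor, or on instability. We now remove both features. McKay \cite{McKay:2012} observed that the natural Pfaffian system on the variety of pointed lines in $\PP^N$ is not semicanonical once $N>2$. We use this system, and its analogue for pointed $k$-planes, on a compact quotient of an open set.

\begin{example}\label{example:flags}
Fix integers $k,q \ge 1$. Give $W=\C^{k+1+q}$ a Hermitian form of signature $(k+1,q)$. Let $D$ be the set of flags $\ell \subset \Pi \subset W$ with $\dim \ell=1$ and $\dim \Pi=k+1$, for which the form is positive definite on $\Pi$. This is an open subset of a flag variety. The group $\SU(k+1,q)$ acts transitively on it, with compact stabilizers.

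By Borel \cite{Borel:1963}, there is a torsion free cocompact lattice $\Gamma \subset \SU(k+1,q)$. Let $X=\Gamma \backslash D$. Forgetting $\ell$ makes $X$ a $\PP^k$-bundle $\pi : X \to M$ over a compact locally Hermitian symmetric variety, and $\dim X=k+q+kq$.

The bundles
\[
U_1=\ell, \qquad U_2=\Pi/\ell, \qquad U_3=W/\Pi
\]
descend to $X$, and have ranks $1$, $k$ and $q$. Moving $\ell$ with $\Pi$ fixed gives a subbundle $\Hom(U_1,U_2) \subset TX$, the vertical bundle of $\pi$. Moving $\Pi$ with $\ell$ fixed gives a subbundle $\Hom(U_2,U_3) \subset TX$. These meet trivially. Let
\[
V = \Hom(U_1,U_2) \oplus \Hom(U_2,U_3) \subset TX.
\]
The pair $(X,V)$ is locally homogeneous. Every line in a fiber of $\pi$ is tangent to $V$.
\end{example}

\begin{theorem}\label{theorem:flags}
Take $X$ and $V$ as in example~\ref{example:flags}.
\begin{enumerate}
\item $V+[V,V]=TX$ at every point.
\item If $q \ge k+2$, then the invariant metric on $K_V$ has positive curvature form $\Omega$. So $X$ is projective, $K_V$ is ample, and conjecture~\ref{conjecture:GGL} fails for $(X,V)$.
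\item If $k=2$ and $q=11$, then $V$ is Hermitian--Einstein with respect to $\Omega$. In particular, $V$ is slope polystable for the polarization $K_V$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the standard curvature calculation on flag domains, as in Griffiths and Schmid \cite{Griffiths/Schmid:1969}. Identify $U_1, U_2, U_3$, as smooth bundles, with the mutually orthogonal subspaces $\ell$, $\Pi \cap \ell^{\perp}$ and $\Pi^{\perp}$. The Hermitian form is definite on these, with signs $\varepsilon_1=\varepsilon_2=1$ and $\varepsilon_3=-1$.

In a local orthonormal frame adapted to this splitting, write the flat connection of $W$ as a block matrix $\phi=(\phi_{ij})$ of $1$-forms, with $\phi_{ij}$ mapping $U_j$ to $U_i$. Then
\[
d\phi+\phi \wedge \phi=0, \qquad \phi_{ij}=-\varepsilon_i \varepsilon_j \phi_{ji}^*,
\]
where the star denotes conjugate transpose. The diagonal block $\phi_{ii}$ is the Chern connection of $U_i$. The entries of $\phi_{21}$, $\phi_{31}$ and $\phi_{32}$ form a basis of the $(1,0)$-forms.

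The subbundle $V$ is cut out by $\phi_{31}=0$, and
\[
d\phi_{31}=-\phi_{32} \wedge \phi_{21} \pmod{\phi_{31}}.
\]
So, up to sign, the bracket of the two summands of $V$ is the composition map
\[
\Hom(U_2,U_3) \otimes \Hom(U_1,U_2) \to \Hom(U_1,U_3)=TX/V.
\]
This is onto, which proves the first claim.

The curvature of $U_i$ is $\Theta_i=-\sum_{j \ne i} \phi_{ij} \wedge \phi_{ji}$, so
\begin{align*}
\Theta_1 &= \phi_{21}^* \wedge \phi_{21} - \phi_{31}^* \wedge \phi_{31}, \\
\Theta_2 &= \phi_{21} \wedge \phi_{21}^* - \phi_{32}^* \wedge \phi_{32}, \\
\Theta_3 &= -\phi_{31} \wedge \phi_{31}^* - \phi_{32} \wedge \phi_{32}^*.
\end{align*}
For $i>j$, let $\sigma_{ij}=\sqrt{-1} \tr \left(\phi_{ij} \wedge \phi_{ij}^*\right) \ge 0$. The forms $\sqrt{-1} \tr \Theta_i$, for $i=1,2,3$, are
\[
-\sigma_{21}+\sigma_{31}, \qquad \sigma_{21}+\sigma_{32}, \qquad -\sigma_{31}-\sigma_{32}.
\]
From the definition of $V$,
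\[
K_V = U_1^{\otimes k} \otimes \left(\det U_2\right)^{\otimes (q-1)} \otimes \left(\det U_3\right)^{\otimes (-k)}.
\]
Its curvature form is therefore
\[
\Omega = a \, \sigma_{21} + b \, \sigma_{31} + c \, \sigma_{32},
\qquad
a=q-1-k, \quad b=2k, \quad c=q-1+k.
\]
This is positive when $q \ge k+2$. The second claim follows from the Kodaira embedding theorem.

Let $\Lambda$ denote the trace with respect to $\Omega$. From the formulae for the curvature, $\Lambda\left(\sqrt{-1} \, \Theta_i\right)=\mu_i \Id$, where
\[
\mu_1=-\frac{k}{a}+\frac{q}{b}, \qquad
\mu_2=\frac{1}{a}+\frac{q}{c}, \qquad
\mu_3=-\frac{1}{b}-\frac{k}{c}.
\]
So the two summands of $V$ are Hermitian--Einstein, with constants $\mu_2-\mu_1$ and $\mu_3-\mu_2$. If $k=2$ and $q=11$, then $(a,b,c)=(8,4,12)$ and
\[
\mu_1=\frac{60}{24}, \qquad \mu_2=\frac{25}{24}, \qquad \mu_3=-\frac{10}{24}.
\]
Both constants equal $-35/24$, so $V$ is Hermitian--Einstein. Hermitian--Einstein bundles on compact K\"ahler manifolds are polystable (\cite{Kobayashi:1987}, chapter V).
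\end{proof}

\begin{remark}
The smallest case, $k=1$ and $q=3$, is a rank $4$ subbundle on a $7$-fold. The Hermitian--Einstein case is a rank $24$ subbundle on a $35$-fold. It is a direct sum, so it is not stable.
\end{remark}

\section{Example: dense entire curves}

We now prove part~(\ref{item:dense}) of theorem~\ref{theorem:main}. We will enlarge a linear line field on an abelian variety to a plane field which twists enough to have big canonical sheaf.

\begin{example}\label{example:abelian}
Let $A$ be an abelian variety of dimension $n$, and let $1<r<n$. By Kronecker's theorem, $A$ has a dense real one parameter subgroup. So we can choose linear coordinates $z_1,\dots,z_n$ on its universal cover for which every complex orbit of $\partial_1=\partial/\partial z_1$ is dense in $A$.

Rational functions on $A$ realize every $2$-jet at the origin. Choose rational functions $h_3,\dots,h_n$, regular at the origin, which agree there to second order with
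\[
z_3+\tfrac{1}{2}z_1^2+\tfrac{1}{2}z_2^2, \ z_4, \ \dots, \ z_n.
\]
Consider the pairs of indices $(a,\mu)$ with $2 \le a \le r<\mu \le n$. There are
\[
(r-1)(n-r)=n-2+(r-2)(n-r-1) \ge n-2
\]
of them. Let $n-2$ of the functions $g^{\mu}_a$ be $h_3,\dots,h_n$, in any order, and let the others be zero. Define rational vector fields
\[
\xi_1=\partial_1, \qquad \xi_a=\partial_a+\sum_{\mu>r} g^{\mu}_a \, \partial_{\mu} \quad (2 \le a \le r).
\]
Let $X \to A$ be a smooth projective modification on which $h_3$ becomes a morphism to $\PP^1$. Let $V \subset TX$ be the saturated subsheaf of rank $r$ generically spanned by $\xi_1,\dots,\xi_r$.
\end{example}

\begin{lemma}\label{lemma:independent}
The $n$ rational functions $\xi_1h_3, \ \xi_2h_3, \ h_3,\dots,h_n$ are algebraically independent.
\end{lemma}
\begin{proof}
At the origin of $A$, we have $dh_j=dz_j$ for $j \ge 3$, and $d\left(\xi_1h_3\right)=dz_1$. Each $g^{\mu}_a$ vanishes there, and its differential lies in the span of $dz_3,\dots,dz_n$. Since
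\[
\xi_2h_3=\partial_2h_3+\sum_{\mu>r} g^{\mu}_2 \, \partial_{\mu}h_3,
\]
the differential of $\xi_2h_3$ at the origin is $dz_2$, modulo $dz_3,\dots,dz_n$. So the $n$ differentials are linearly independent.
\end{proof}

\begin{proposition}\label{proposition:big}
In example~\ref{example:abelian}, the canonical sheaf $K_V$ is big.
\end{proposition}
\begin{proof}
Take $\nu : X' \to X$ and the line bundle $\KK$ as in definition~\ref{definition:general.type}, so that $\KK$ is a quotient of $\nu^*\Omega^r_X$. The holomorphic form $\eta=dz_1 \wedge \dots \wedge dz_r$ on $X$ has $\eta(\xi_1,\dots,\xi_r)=1$. It therefore gives a nonzero section of $\KK$. Let $E \ge 0$ be the divisor of this section.

Suppose that $P$ is an effective divisor on $X$ and that $\alpha$ is a section of $\Omega^r_X(P)$. Its image in $\KK(\nu^*P)$ is $\alpha(\xi_1,\dots,\xi_r)$ times the image of $\eta$. So if the function $\alpha(\xi_1,\dots,\xi_r)$ is nonzero, then on $X'$
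\begin{equation}\label{equation:poles}
\divisor \alpha(\xi_1,\dots,\xi_r) + E + \nu^*P \ge 0.
\end{equation}

For $1 \le a \le r$ and a rational $1$-form $\beta$, let $\eta_a(\beta)$ be the form obtained from $\eta$ by putting $\beta$ in place of $dz_a$. Since $dz_b(\xi_c)=\delta_{bc}$ for $b,c \le r$,
\[
\eta_a(\beta)(\xi_1,\dots,\xi_r)=\beta(\xi_a).
\]
First take $\beta=dz_{\mu}$ and $P=0$. Equation~\eqref{equation:poles} gives
\[
\divisor h_j+E \ge 0 \qquad (3 \le j \le n).
\]

Next let $P_3$ be the polar divisor of $h_3$ on $X$. Because $h_3$ is a morphism on $X$, its polar divisor on $X'$ is $\nu^*P_3$. The last inequality, with $E \ge 0$, gives $\nu^*P_3 \le E$. The form $dh_3$ is a section of $\Omega^1_X(2P_3)$. Taking $\beta=dh_3$ and $P=2P_3$, we find
\[
\divisor\left(\xi_ah_3\right)+3E \ge 0 \qquad (a=1,2).
\]

So the constant $1$ and the $n$ functions of lemma~\ref{lemma:independent} are all sections of $\OO(3E) \cong \KK^{\otimes 3}$. They define a generically finite rational map $X' \dashrightarrow \PP^n$. Hence $\KK$ is big.
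\end{proof}

To finish the proof of theorem~\ref{theorem:main}, take any orbit $f : \C \to A$ of $\partial_1$. Its image is dense, so it meets the dense open set over which $X \to A$ is an isomorphism. Therefore $f$ lifts to an entire curve in $X$, with dense image. Off a discrete subset of $\C$, the velocity of the lift is $\xi_1$, which lies in $V$. By continuity, the lift is tangent to $V$ everywhere. By proposition~\ref{proposition:big}, $K_V$ is big. \qed

\section{Conclusion}

For a plane field of rank at least $2$ which is not Frobenius, a big canonical sheaf does not confine the tangent entire curves. For strictly semicanonical systems the hypothesis of conjecture~\ref{conjecture:GGL} is never met, by proposition~\ref{proposition:semicanonical}. Outside of that class, the brackets can make $K_V$ ample while leaving a covering family of rational curves tangent to $V$. Some further hypothesis, such as Demailly's strong general type condition \cite{Demailly:2015}, is therefore necessary.

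In each of our nonsingular examples, $X$ is a projective bundle over a hyperbolic base, so every entire curve lies in a fiber. Our dense entire curves all require singularities. We leave the following open.

\begin{question}
Suppose that $X$ is a smooth projective variety and that $V \subset TX$ is a proper subbundle with $K_V$ big. Can an entire curve tangent to $V$ be Zariski dense?
\end{question}

It would also be interesting to know whether conjecture~\ref{conjecture:GGL} fails for some subbundle which is stable, and not only polystable, for the polarization $K_V$.

\end{document}
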